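\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\frakB}{{\mathfrak B}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\soc}{{\mathfrak s}}
\newcommand{\lieg}{{\mathfrak g}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\md}{mod}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
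\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Moduli of smoothable algebras]{The number of moduli of smoothable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D20; Secondary 13E10, 14C05, 14L30}

\begin{abstract}
A commutative algebra of rank $n$ is smoothable if it is a limit of \'etale algebras.
Over $\C$, the number of moduli of a family of smoothable algebras is at most
the dimension of the unipotent radical of the automorphism group of one of its members.
For large $n$, the greatest number of moduli lies between
$\lfloor (n-1)^2/3\rfloor$ and $\frac37(n-1)^2$.
The first value is the exact maximum for local algebras whose automorphisms
act through a reductive group on the generators modulo the socle.
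The same two exponents bound the number of rings $R/pR$,
for $R$ an order of rank $n$ and $p$ a large prime.
For large $n$ and $d \ge n^{4/5}$, the smoothable component of the Hilbert scheme
of $n$ points in $d$-space contains a divisor consisting of connected subschemes.
\end{abstract}

\maketitle

\section{Families of smoothable algebras}
\label{S:families}

Algebras are commutative and associative, and have an identity.
The ground field is $\C$ except where another is named,
and the topology is the Zariski topology.

Fix $n \ge 1$ and let $G=\GL_n$.
The multiplication constants and the coordinates of $1$
identify the space $\frakB_n$ of rank-$n$ algebras with a basis
with a closed $G$-stable subscheme of a representation $\VV$ of $G$.
Orbits correspond to isomorphism classes, and stabilizers to automorphism groups.
The \'etale algebras form one orbit, isomorphic to $G/S_n$ \cite[\S\S1,2,6]{Poonen}.
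Its closure $X_n$ is an irreducible variety of dimension $n^2$.
An algebra is \defi{smoothable} if its orbit lies in $X_n$.

\begin{definition}
A \defi{family} is an irreducible locally closed $G$-stable subset $Z$ of $\frakB_n$.
Its \defi{number of moduli} is
\[
  \md Z := \dim Z - \max_{z \in Z} \dim Gz .
\]
Let $\mu(n)$ be the maximum of $\md Z$ over the families $Z \subseteq X_n$.
\end{definition}

By Rosenlicht's theorem \cite{Rosenlicht}, $\md Z$ is the transcendence degree
of the field of $G$-invariant rational functions on $Z$.

Algebras of rank $n$ have $\frac{2}{27}n^3+O(n^{8/3})$ moduli \cite{Neretin,Poonen}.
Poonen \cite[\S9]{Poonen} asked which of them are smoothable.
We study how many of them are.
Theorems \ref{T:lower} and~\ref{T:upper} show that
\[
  \left\lfloor \frac{(n-1)^2}{3} \right\rfloor \le \mu(n) \le \frac37 (n-1)^2
\]
for large $n$, and Theorem~\ref{T:exact} gives the exact answer
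under a hypothesis on the automorphism groups.
Both upper bounds come from an obstruction to smoothability, Theorem~\ref{T:obstruction}.
These results fall short of a full answer: we do not characterize the smoothable algebras,
and we do not determine the leading coefficient of $\mu(n)$.

\begin{remark}
\label{R:literature}
Iarrobino \cite{Iarrobino} found the first nonsmoothable algebras by counting dimensions.
In our notation, his test says that a family $Z \subseteq X_n$ of non-\'etale algebras
has $\dim Z<n^2$; that is, $\md Z < \dim \Aut A$ for general $A \in Z$.
Nonsmoothable algebras of rank~$8$ were found in \cite{Iarrobino-Emsalem},
and smoothability in small rank is studied in \cite{CEVV,Erman-Velasco}.
Bl\"aser and Lysikov \cite{Blaser-Lysikov} showed that an algebra of rank $n$ is smoothable
if and only if its multiplication tensor has border rank $n$.
In invariant theory, $\mu(n)$ is called the modality of $X_n$.
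Vinberg \cite{Vinberg} proved that the number of parameters of the general orbits of a Borel subgroup
cannot increase on passing from an irreducible $G$-variety to a stable subvariety.
This gives $\mu(n) \le n(n-1)/2$, the best upper bound that we can extract from earlier work.
For the modality of arbitrary affine embeddings of a homogeneous space,
see \cite{Arzhantsev-Timashev}.
\end{remark}

\section{Automorphisms of local algebras}
\label{S:automorphisms}

For a finite algebra $A$, let $u(A)$ be the dimension of the unipotent radical of $\Aut A$.
Recall that in characteristic~$0$ a connected linear algebraic group is the semidirect product
of its unipotent radical and a connected reductive subgroup,
called a \defi{Levi subgroup} \cite{Mostow}.
Every reductive subgroup meets the unipotent radical trivially.

\begin{definition}
Let $A$ be a local algebra of rank $n$ with maximal ideal $\mm$,
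and let $\soc=\{x \in \mm : x\mm=0\}$ be its \defi{socle}.
The \defi{shape} of $A$ is the triple $(a,b,c)$ given by
\[
  a=\dim \frac{\mm}{\mm^2+\soc}, \qquad b=\dim \mm^2, \qquad
  c=\dim \frac{\mm^2+\soc}{\mm^2}.
\]
Thus $a+b+c=n-1$.
The \defi{defect} $\epsilon(A)$ is the dimension of the unipotent radical
of the image of $\Aut A$ in $\GL(\mm/(\mm^2+\soc))$.
\end{definition}

Choose a complement $C$ to $\soc \cap \mm^2$ in $\soc$,
and a complement $\mm' \supseteq \mm^2$ to $C$ in $\mm$.
Then $A':=\C \oplus \mm'$ is a subalgebra, of shape $(a,b,0)$ and with socle $\soc \cap \mm^2$.
Let $s=\dim (\soc \cap \mm^2)$, so that $s \le b$.

\begin{lemma}
\label{L:split}
With this notation,
\begin{enumerate}
\item[(i)] $\dim \Aut A = \dim \Aut A' + c^2 + c(a+s)$;
\item[(ii)] $u(A) \le u(A') + c(a+b)$;
\item[(iii)] $u(A) \le ab+bc+ca+\epsilon(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Lie algebra of $\Aut A$ consists of the derivations of $A$, and these preserve $\mm$ and $\soc$.
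Since $C\mm=0$, such a derivation amounts to three independent choices:
a derivation of $A'$, a linear map $\mm'/\mm^2 \to C$, and a linear map $C \to \soc$.
This proves~(i), and shows also that $\epsilon(A)=\epsilon(A')$.

If $L$ is a Levi subgroup of the identity component of $\Aut A'$,
then $L \times \GL(C)$ is a reductive subgroup of $\Aut A$.
So (i) implies~(ii).

The unipotent radical of $\Aut A'$ has image of dimension at most $\epsilon(A')$ in $\GL(\mm'/\mm^2)$.
An element of the kernel moves each of $a$ generators by an element of $\mm^2$,
so the kernel has dimension at most $ab$.
Hence $u(A') \le ab+\epsilon(A)$, and (ii) implies~(iii).
\end{proof}

\section{Number of moduli: lower bound}
\label{S:lower}

\subsection{The algebra of a flag}

Fix $a,b \ge 1$ and $c \ge 0$ with $a+b+c=n-1$.
Let $k$ be any field and let $E$ be the algebra $k^n$.
Let $\Fl$ be the variety of flags of subspaces
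\[
  F\colon \quad k\cdot 1 \subseteq F_1 \subseteq F_2 \subseteq E
\]
with $\dim F_1/k=a$, $\dim F_2/F_1=c$, and $\dim E/F_2=b$.
Its dimension is $ab+bc+ca$.
Multiplication in $E$ induces a map
\[
  \tau_F \colon \Sym^2(F_1/k) \to E/F_2 .
\]
Let $A_F$ be the local algebra $k \oplus F_1/k \oplus F_2/F_1 \oplus E/F_2$
in which the only nonzero products in the maximal ideal are those given by $\tau_F$.

The algebra $A_F$ is smoothable. Indeed,
\begin{equation}
\label{E:Rees}
  R:=k[t]+t^2F_1[t]+t^3F_2[t]+t^4E[t]
\end{equation}
is a subring of $E[t]$, free of rank $n$ over $k[t]$.
Its fiber at $t=0$ is $A_F$, and its other fibers are \'etale.

\begin{remark}
For $c=0$ and $\tau_F$ surjective, this is the familiar degeneration of a set of points in $\Aff^a$
to its ideal of leading forms, used for instance in \cite{CEVV,Erman-Velasco}.
It gives at most $(n-1)^2/4$ parameters.
The middle step of the flag raises $1/4$ to $1/3$.
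\end{remark}

We now return to $k=\C$, and show that a general $A_F$ determines $F$ up to finitely many choices.

\subsection{A tangent space calculation}

\begin{lemma}
\label{L:sets}
Suppose that $n$ is sufficiently large and $a,b \ge n^{4/5}$.
Then there are disjoint subsets $S,T$ of $\Z/n\Z-\{0\}$, of sizes $a$ and $b$, such that:
\begin{enumerate}
\item[(i)] For any disjoint $P,Q \subseteq \Z/n\Z$ with $\#P+\#Q \le 4$,
at least four elements $\xi$ satisfy $\xi+P \subseteq S$ and $\xi+Q \subseteq T$.
\item[(ii)] $S+S=\Z/n\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each nonzero element independently into $S$, into $T$, or into neither,
with probabilities proportional to $a$, $b$, $c$.
The most likely value of $(\#S,\#T)$ is $(a,b)$, so this value has probability at least $n^{-2}$.

Given $P$ and $Q$, a greedy choice yields at least $n/16-1$ elements $\xi$
for which the sets $\xi+(P \cup Q)$ are pairwise disjoint and avoid~$0$.
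These $\xi$ satisfy the requirement in~(i) independently,
each with probability at least $n^{-4/5}$.
Dividing them into four nearly equal groups, we see that (i) fails for $(P,Q)$
with probability at most $4\exp(-n^{1/5}/100)$.
There are $O(n^4)$ pairs $(P,Q)$.

Each element of $\Z/n\Z$ is the sum of each of at least $n/2-3$
disjoint two-element subsets of $\Z/n\Z-\{0\}$.
So (ii) fails with probability at most $n\exp(-n^{3/5}/3)$.
For large $n$ the total probability of failure is less than $n^{-2}$.
\end{proof}

Let $Y$ be the variety of tuples $(v_1,\ldots,v_a;w_1,\ldots,w_b)$
in which the $v_i \in E/\C$ are independent, the $w_j \in (E/\C)^*$ are independent,
and $w_j(v_i)=0$ for all $i,j$.
Such a tuple is a flag $F$ together with bases of $F_1/\C$ and $(E/F_2)^*$.
So $Y$ is a torsor over $\Fl$ under $\Gamma:=\GL_a \times \GL_b$.
Writing $\tau_F$ in these bases gives a $\Gamma$-equivariant morphism
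\[
  \pi \colon Y \to \Hom(\Sym^2 \C^a,\C^b), \qquad (v;w) \mapsto \bigl(w_j(v_iv_{i'})\bigr).
\]
It is invariant under the subgroup $\G_m \subset \Gamma$ acting by
$(v;w) \mapsto (\lambda v;\lambda^{-2}w)$.
Call $\tau \colon \Sym^2\C^a \to \C^b$ \defi{nondegenerate} if it is surjective
and $\tau(v,\cdot) \ne 0$ for all $v \ne 0$.

\begin{proposition}
\label{P:tangent}
Under the hypotheses of Lemma~\ref{L:sets}, there exists $y \in Y$ such that
$\pi(y)$ is nondegenerate and the kernel of $d\pi_y$ has dimension~$1$.
\end{proposition}

\begin{proof}
Identify $E$ with $\C[z]/(z^n-1)$, and choose $S,T$ as in Lemma~\ref{L:sets}.
For $\sigma \in S$, let $v_\sigma=z^\sigma$.
For $\phi \in T$, let $w_\phi$ be the functional giving the coefficient of $z^\phi$.
This defines $y \in Y$.
The map $\pi(y)$ is surjective by~(ii).
By~(i) with $P=\{0\}$ and $Q=\{\sigma\}$, each $\sigma \in S$ has some $\xi \in S$ with $\sigma+\xi \in T$.
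Then $w_{\sigma+\xi}(v\,v_\xi)$ is the coefficient of $v_\sigma$ in $v$,
so $\pi(y)$ is nondegenerate.

Let $(\dot v;\dot w)$ lie in the kernel of $d\pi_y$.
Represent each $\dot v_\sigma$ by an element of $E$ with constant term~$0$.
Set $S_0=S \cup \{0\}$ and $\dot v_0=0$. Then
\begin{equation}
\label{E:kernel}
  \dot w_\phi(z^{\sigma+\sigma'})
  + w_\phi(\dot v_\sigma z^{\sigma'}+z^\sigma \dot v_{\sigma'}) = 0
  \qquad (\sigma,\sigma' \in S_0,\ \phi \in T).
\end{equation}
Indeed, the equations with $\sigma'=0$ say that $(\dot v;\dot w)$ is tangent to $Y$,
and those with $\sigma,\sigma' \in S$ say that $d\pi_y$ kills it.
Write
\[
  \dot v_\sigma=\sum_{\rho \in \Z/n\Z} \beta_\rho(\sigma) z^{\sigma+\rho},
  \qquad \gamma_\rho(\phi)=-\dot w_\phi(z^{\phi-\rho}).
\]
Our conventions give $\beta_\rho(0)=0$, and $\beta_\rho(-\rho)=0$ if $-\rho \in S_0$.
Equation~\eqref{E:kernel} becomes
\begin{equation}
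\label{E:additive}
  \beta_\rho(\sigma)+\beta_\rho(\sigma')=\gamma_\rho(\sigma+\sigma'+\rho)
  \qquad\text{whenever } \sigma+\sigma'+\rho \in T.
\end{equation}

Fix $\rho$, and let $\beta=\beta_\rho$ and $S'=S_0-\{-\rho\}$.
We claim that $\beta$ is constant on $S'$.
Suppose that $\sigma$, $\sigma+\delta$, $\sigma'$, $\sigma'+\delta$ all lie in $S'$.
Since none of them is $-\rho$, the sets
\[
  P=\{0,\delta\}, \qquad Q=\{\sigma+\delta+\rho,\ \sigma'+\delta+\rho\}
\]
are disjoint. Choose $\xi$ as in~(i).
Applying \eqref{E:additive} to the pairs $(\sigma+\delta,\xi)$ and $(\sigma,\xi+\delta)$,
and then doing the same with $\sigma'$, we get
\[
  \beta(\sigma+\delta)-\beta(\sigma)=\beta(\xi+\delta)-\beta(\xi)
  =\beta(\sigma'+\delta)-\beta(\sigma').
\]
So this difference is a function $D(\delta)$ of $\delta$ alone.
Given any $\delta,\delta'$, part~(i) provides four elements $\xi$ with
$\xi$, $\xi+\delta$, $\xi+\delta+\delta' \in S$,
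and for at least one of them all three lie in $S'$.
Thus $D$ is defined everywhere and is a homomorphism $\Z/n\Z \to \C$.
Hence $D=0$, which proves the claim.

If $\rho \ne 0$, then $0 \in S'$, so $\beta_\rho=0$.
If $\rho=0$, then $\beta_\rho$ is constant on $S$.
By (ii) and~\eqref{E:additive}, the $\beta_\rho$ determine the $\gamma_\rho$.
So the kernel has dimension at most~$1$.
It contains the tangent line to the $\G_m$-orbit.
\end{proof}

\subsection{The families}

The points $y$ satisfying Proposition~\ref{P:tangent} form a $\Gamma$-stable open subset $Y^\circ$ of $Y$.
It is the preimage of a dense open subset $\Fl^\circ$ of $\Fl$, defined over $\Q$.

\begin{proposition}
\label{P:finite}
Keep the hypotheses of Lemma~\ref{L:sets}, and let $F \in \Fl^\circ$.
Then $A_F$ has shape $(a,b,c)$ and defect~$0$, and
\[
  \dim \Aut A_F=1+c^2+ab+bc+ca.
\]
Only finitely many $F' \in \Fl^\circ$ satisfy $A_{F'} \simeq A_F$.
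\end{proposition}

\begin{proof}
Since $\tau_F$ is nondegenerate, the shape is $(a,b,c)$, and $\tau_F$ is the multiplication map
$\Sym^2(\mm/(\mm^2+\soc)) \to \mm^2$ of $A_F$.
Choose $y \in Y^\circ$ above $F$, and let $\Phi$ be the fiber of $\pi|_{Y^\circ}$ through $y$.
If $A_{F'} \simeq A_F$, then some point of $\Phi$ lies above $F'$.
Now $\Phi$ has dimension~$1$ and $\G_m$ acts freely on it,
so it is a finite union of $\G_m$-orbits. Its image in $\Fl$ is therefore finite.

The stabilizer of $\pi(y)$ in $\Gamma$ acts freely on $\Phi$, so its identity component is $\G_m$.
Thus the defect is~$0$, and $\dim \Aut A'=1+ab$ in the notation of Section~\ref{S:automorphisms}.
Now use Lemma~\ref{L:split}(i), with $s=b$.
\end{proof}

\begin{theorem}
\label{T:lower}
Let $n$ be sufficiently large. Suppose that $a+b+c=n-1$, with $a,b \ge n^{4/5}$ and $c \ge 0$.
Then $X_n$ contains a family $Z_{a,b,c}$ of local algebras of shape $(a,b,c)$ and defect~$0$ such that
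\[
  \md Z_{a,b,c}=ab+bc+ca, \qquad \dim Z_{a,b,c}=n^2-1-c^2.
\]
In particular, $\mu(n) \ge \lfloor (n-1)^2/3 \rfloor$.
\end{theorem}

\begin{proof}
The pairs consisting of a flag $F \in \Fl^\circ$ and a basis of $A_F$
form an irreducible variety of dimension $ab+bc+ca+n^2$, which maps equivariantly to $X_n$.
By Proposition~\ref{P:finite}, the nonempty fibers have dimension $1+c^2+ab+bc+ca$,
as do the stabilizers of the points of the image.
Let $Z_{a,b,c}$ be the interior of the image in its closure.
The two formulas follow.
For the last statement, take $a,b,c$ as nearly equal as possible.
\end{proof}

\section{An obstruction to smoothability}
\label{S:obstruction}

The dimension test in Remark~\ref{R:literature} compares $\md Z$ with the dimension of $\Aut A$.
In fact only the unipotent radical counts.
The proof uses a linear slice transverse to an orbit, an idea due to Luna \cite{Luna}.
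Here the orbit need not be closed and the stabilizer need not be reductive,
so the slice is stable only under a Levi subgroup.

\begin{theorem}
\label{T:obstruction}
Every family $Z \subseteq X_n$ contains an algebra $A$ with $\md Z \le u(A)$.
\end{theorem}

Since $Z$ may be replaced by any nonempty $G$-stable open subset, such algebras are dense in~$Z$.

\begin{proof}
Let $m=\md Z$.
By Rosenlicht's theorem, there are a dense $G$-stable open subset $Z^\circ \subseteq Z$
and a dominant $G$-invariant morphism $f\colon Z^\circ \to \Aff^m$.

For a connected reductive subgroup $L \subseteq G$, let $Z_L$ be the set of $z \in Z$
such that $L$ is a Levi subgroup of the identity component of the stabilizer $G_z$.
The sets $GZ_L$ cover $Z$.
There are only countably many conjugacy classes of such $L$,
since there are countably many connected reductive groups up to isomorphism,
each with countably many isomorphism classes of representations.
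As $\C$ is uncountable, some $GZ_L$ is dense in $Z$.
Fix this $L$, and let $Y$ be an irreducible component of the closure of $Z_L$ in $Z$
such that $GY$ is dense in $Z$.
Then $L$ fixes $Y$ pointwise,
and $f$ maps every nonempty open subset of $Y \cap Z^\circ$ onto a dense subset of $\Aff^m$.

Choose $z \in Y \cap Z_L$, and let $A$ be the corresponding algebra.
Let $\lieg$ be the Lie algebra of $G$.
Choose an $L$-stable complement $N$ to $\lieg z$ in $\VV$, and let
\[
  W:=X_n \cap (z+N).
\]
This is an affine variety, possibly reducible, on which $L$ acts.
Let $W^L$ be the fixed locus. We prove that
\begin{equation}
\label{E:slice}
  m \le \dim_z W^L \le u(A).
\end{equation}

The action map $G \times (z+N) \to \VV$ is smooth at $(1,z)$, of relative dimension $\dim G_z$.
The same is true of its base change $G \times W \to X_n$,
when $W$ is given the scheme structure of the intersection.
Let $W_i$ be an irreducible component of $W$ through $z$.
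It follows that $G \times W_i$ dominates $X_n$, and that
\[
  \dim W_i=\dim X_n+\dim G_z-\dim G=\dim G_z .
\]
In particular, the \'etale algebras are dense in $W_i$.
The connected group $L$ preserves $W_i$, and its general orbit there has dimension $\dim L$,
because an \'etale algebra has finitely many automorphisms.
Hence the affine quotient $W_i/\!/L$ has dimension at most $\dim G_z-\dim L=u(A)$.
The invariants of a reductive group separate closed orbits,
so $W_i^L \to W_i/\!/L$ is injective.
This proves the second inequality in~\eqref{E:slice}.

Let $H$ be the centralizer of $L$ in $G$; its Lie algebra is $\lieg^L$.
Since $L$ is reductive, $\VV^L=\lieg^L z \oplus N^L$.
So $H \times (z+N^L) \to \VV^L$ is smooth at $(1,z)$.
By base change, $H \times W^L \to X_n^L$ is an open map near $(1,z)$.
Let $W'$ be any neighborhood of $z$ in $W^L$.
Then $HW'$ contains a neighborhood of $z$ in $X_n^L$,
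and hence contains a nonempty open subset of $Y \cap Z^\circ$.
Since $f$ is $G$-invariant, $f(W' \cap Z^\circ)$ is dense in $\Aff^m$.
Thus $\dim W' \ge m$, which proves the first inequality in~\eqref{E:slice}.
\end{proof}

\begin{example}
Let $a=2m/3$ and $b=m/3$, where $m$ is a large multiple of~$3$.
A general map $\tau\colon \Sym^2\C^a \to \C^b$ defines a local algebra of shape $(a,b,0)$.
Its defect is~$0$, because one such $\tau$ has a $1$-dimensional stabilizer
by the proof of Proposition~\ref{P:finite}.
These algebras have $\frac{2}{27}m^3+O(m^2)$ moduli.
Adjoin $c$ new generators lying in the socle, and suppose that the resulting algebras are smoothable.
By Lemma~\ref{L:split}, Theorem~\ref{T:obstruction} forces
$c \ge \frac{2}{27}m^2-O(m)$.
The dimension test gives only a lower bound of order $m^{3/2}$,
because of the term $c^2$ in $\dim \Aut A$.
\end{example}

\section{Number of moduli: upper bound}
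\label{S:upper}

\subsection{Algebras of defect zero}

\begin{theorem}
\label{T:exact}
A family of smoothable local algebras of shape $(a,b,c)$ and defect at most $e$
has at most $ab+bc+ca+e$ moduli.
For $e=0$ the bound is attained whenever $n$ is sufficiently large and $a,b \ge n^{4/5}$.
Hence, for large $n$, the greatest number of moduli of a family
of smoothable local algebras of rank $n$ and defect~$0$ is exactly
$\lfloor (n-1)^2/3 \rfloor$.
\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{T:obstruction} and Lemma~\ref{L:split}(iii),
and the second from Theorem~\ref{T:lower}.
For the third, note that the shape is constant on a dense open subset of any family of local algebras,
and that $ab+bc+ca \le (a+b+c)^2/3$.
\end{proof}

In particular, the inequality of Theorem~\ref{T:obstruction} is sharp for every family $Z_{a,b,c}$.

\subsection{Symmetric bilinear forms}

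\begin{lemma}
\label{L:forms}
Let $N$ be a vector space of dimension $r$, and let $U \subseteq \GL(N)$ be a unipotent algebraic group.
Suppose that $U$ preserves each member of a set of symmetric bilinear forms on $N$
whose radicals have zero intersection.
Then $\dim U \le r^2/4$.
\end{lemma}

\begin{proof}
We use induction on $r$, the cases $r \le 1$ being trivial.
Choose a vector $e \ne 0$ fixed by $U$, and a form $B$ in the set with $B(e,\cdot) \ne 0$.
If $B(e,e) \ne 0$, let $P=\langle e \rangle$ and $U'=U$.
Otherwise choose $v$ with $B(e,v)=1$, let $P=\langle e,v \rangle$,
and let $U'$ be the stabilizer of $v$.
In the second case the orbit of $v$ lies in the hyperplane $B(e,\cdot)=1$,
so $\dim U \le \dim U'+r-1$.

In both cases $B|_P$ is nondegenerate, so $N=P \oplus N'$,
where $N'$ is the orthogonal complement of $P$ for $B$.
The group $U'$ acts trivially on $P$, and hence faithfully on $N'$.
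For each form $B'$ in the set and each $p \in P$,
it preserves the forms $B'(x,y)$ and $B'(p,x)B'(p,y)$ on $N'$.
The radicals of these forms have zero intersection.
By induction, $\dim U \le (r-1)^2/4$ in the first case,
and $\dim U \le (r-2)^2/4+r-1=r^2/4$ in the second.
\end{proof}

\subsection{Arbitrary algebras}

\begin{proposition}
\label{P:no socle generators}
Let $A$ be a local algebra with $\soc \subseteq \mm^2$, and let $m=\dim \mm$.
Then $u(A) \le \frac{5}{12}m^2$.
\end{proposition}

\begin{proof}
Let $U$ be the unipotent radical of $\Aut A$.
Let $a=\dim \mm/\mm^2$ and $s=\dim \soc$, so that $m-s \ge a$.
The image of $U$ in $\GL(\mm/\mm^2)$ has dimension at most $a^2/2$,
and the kernel has dimension at most $a(m-a)$. Thus
\begin{equation}
\label{E:first}
  \dim U \le am-\frac{a^2}{2}.
\end{equation}

For a second bound, choose a linear projection $q\colon \mm \to \soc$, with kernel $N$.
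Let $U'=\{g \in U : q \circ g=q\}$.
The restriction of $q \circ g$ to $\soc$ is $g|_\soc$, which ranges over a unipotent group.
So the set of maps $q \circ g$ has dimension at most $s^2/2+s(m-s)$.

The group $U'$ acts trivially on $\soc$ and preserves $N$, so it acts faithfully on $N$.
It preserves each coordinate of the symmetric bilinear map $(x,y) \mapsto q(xy)$ on $N$.
If $x \in N$ satisfies $q(xy)=0$ for all $y \in N$, then the ideal $xA$ lies in $N$.
Every nonzero ideal in $\mm$ meets $\soc$, so $x=0$.
Lemma~\ref{L:forms} now gives $\dim U' \le (m-s)^2/4$. Therefore
\begin{equation}
\label{E:second}
  \dim U \le \frac{s^2}{2}+s(m-s)+\frac{(m-s)^2}{4}
  =\frac{m^2}{2}-\frac{(m-s)^2}{4} \le \frac{m^2}{2}-\frac{a^2}{4}.
\end{equation}

If $a \le \frac{7}{12}m$, then \eqref{E:first} gives $\dim U \le \frac{119}{288}m^2$.
Otherwise \eqref{E:second} gives $\dim U \le \frac{239}{576}m^2$.
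Both constants are less than $\frac{5}{12}$.
\end{proof}

\begin{theorem}
\label{T:upper}
For all $n \ge 1$, we have $\mu(n) \le \frac37(n-1)^2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:obstruction}, it suffices to show that $u(A) \le \frac37(n-1)^2$
for every algebra $A$ of rank $n$.
The identity component of $\Aut A$ preserves each local factor, so $u$ is additive over the factors.
If they have ranks $n_i$, then $\sum (n_i-1)^2 \le (n-1)^2$.
So we may assume that $A$ is local, of shape $(a,b,c)$.
Let $m=a+b$.
By Lemma~\ref{L:split}(ii), and Proposition~\ref{P:no socle generators} applied to $A'$,
\[
  u(A) \le \frac{5}{12}m^2+(n-1-m)m=(n-1)m-\frac{7}{12}m^2 \le \frac37(n-1)^2. \qedhere
\]
\end{proof}

\begin{remark}
If $A$ is local and $\dim \mm/\mm^2=d$, the argument for~\eqref{E:first}
gives $u(A) \le d(n-1-d)+d(d-1)/2$.
Compare this with the family $Z_{d,\,n-1-d,\,0}$.
It follows that when $n^{4/5} \le d=o(n)$, the smoothable local algebras of embedding dimension $d$
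have $(1+o(1))dn$ moduli, with no hypothesis on the defect.
\end{remark}

\begin{question}
Is $\mu(n)=\lfloor (n-1)^2/3 \rfloor$ for all large $n$?
\end{question}

\section{Reductions of orders}
\label{S:orders}

There are $p^{\frac{2}{27}n^3+O(n^{8/3})}$ algebras of rank $n$ over $\F_p$ \cite[\S10]{Poonen}.
Let $N(n,p)$ be the number of isomorphism classes among them that have the form $R/pR$,
where $R$ is an order in an \'etale $\Q$-algebra of rank~$n$.

\begin{theorem}
\label{T:orders}
For each sufficiently large $n$ there are constants $c_1,c_2>0$ such that
\[
  c_1\, p^{\lfloor (n-1)^2/3 \rfloor} \le N(n,p) \le c_2\, p^{\mu(n)} \le c_2\, p^{\frac37(n-1)^2}
\]
for all but finitely many primes $p$.
\end{theorem}

\begin{proof}
Let $\mathcal X$ be the closure of the \'etale locus in the scheme of based rank-$n$ algebras over $\Z$.
Its complex fiber is $X_n$.
An order with a basis gives a $\Z$-point of $\mathcal X$,
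so $N(n,p)$ is at most the number of orbits of $\GL_n(\F_p)$ on $\mathcal X(\F_p)$.
By Burnside's lemma, that number is $\#I(\F_p)/\#\GL_n(\F_p)$, where
\[
  I:=\{(g,x) \in \GL_n \times \mathcal X : gx=x\}.
\]
Cover $X_n$ by finitely many families on each of which the orbit dimension is constant.
The part of $I_\C$ above such a family $Z$ has dimension $n^2+\md Z$.
So $\dim I_\C \le n^2+\mu(n)$, and the same bound holds for $I_{\F_p}$ for all but finitely many $p$.
Since the equations of $I$ do not depend on $p$, we get $\#I(\F_p)=O(p^{n^2+\mu(n)})$
by \cite{Lang-Weil}.
With Theorem~\ref{T:upper}, this proves the upper bounds.

For the lower bound, take $a,b,c$ as nearly equal as possible, and let $F \in \Fl(\F_p)$.
Since $\SL_{n-1}(\Z) \to \SL_{n-1}(\F_p)$ is surjective, the ring $\Z^n$ has a basis
$1,x_1,\ldots,x_{n-1}$ such that $1,x_1,\ldots,x_a$ reduce to a basis of $F_1$
and $1,x_1,\ldots,x_{a+c}$ reduce to a basis of $F_2$.
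As in~\eqref{E:Rees}, let $R$ be the span of
\[
  1, \qquad p^2x_i\ \ (i \le a), \qquad p^3x_i\ \ (a<i \le a+c), \qquad p^4x_i\ \ (i>a+c).
\]
Then $R$ is an order, because $p^4\Z^n \subseteq R \subseteq \Z+p^2\Z^n$.
The ideal $pR$ contains $p^5\Z^n$, as well as $p^4$ and the $p^4x_i$ with $i \le a+c$.
Hence $R/pR \simeq A_F$.

Extend $\Fl^\circ$ to an open subscheme of the flag scheme over $\Z$.
The pairs $(F,F') \in \Fl^\circ \times \Fl^\circ$ such that $A_F$ and $A_{F'}$ are
geometrically isomorphic form a constructible set.
By Proposition~\ref{P:finite}, its projection to the first factor has finite fibers in characteristic~$0$.
So it has finite fibers of bounded size in all but finitely many characteristics.
Since $\#\Fl^\circ(\F_p) \sim p^{ab+bc+ca}$ as $p \to \infty$, the lower bound follows.
\end{proof}

\section{Hilbert schemes}
\label{S:Hilbert}

The \defi{smoothable component} of $\Hilb_n(\Aff^d)$ is the closure of the locus of reduced subschemes.
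It has dimension $nd$.
So for $n \ge 2$, a family of connected subschemes of dimension at least $nd$ cannot lie in it.
For large $d$, this form of the dimension test cannot be improved.

\begin{corollary}
\label{C:divisors}
Let $n$ be sufficiently large.
For each integer $a$ with $n^{4/5} \le a \le \min(d,\,n-1-n^{4/5})$,
the smoothable component of $\Hilb_n(\Aff^d)$ contains an irreducible divisor
consisting of connected subschemes, whose general member has Hilbert function $(1,a,n-1-a)$.
In particular, if $d \ge n^{4/5}$, the smoothable subschemes supported at the origin
form a set of dimension exactly $nd-d-1$.
\end{corollary}

\begin{proof}
By \cite[\S4]{Poonen}, the based algebras with $d$ chosen generators form an open subscheme
of $\frakB_n \times \Aff^{nd}$, which is a $G$-torsor over $\Hilb_n(\Aff^d)$.
Under this correspondence the smoothable component comes from $X_n$.
By Theorem~\ref{T:lower}, the closure of $Z_{a,\,n-1-a,\,0}$ is a divisor in $X_n$.
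It consists of local algebras, since being local is a closed condition.
Its general member is generated by $a \le d$ elements, so it gives the required divisor.

For the last statement, the connected subschemes form a proper closed subset of the smoothable component,
which we have just shown to have dimension $nd-1$.
Translation identifies this subset with the product of $\Aff^d$
and the set of those supported at the origin.
\end{proof}

\end{document}
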